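\documentclass[aps,pra,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\HF}{H_{\mathrm{F}}}
\newcommand{\tP}{t_{\mathrm{P}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Massive particles in a gravitational quantum vacuum beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two masses in the vacuum of a quantised gravitational field can be described by their coordinate separation or by their geodesic separation. Born--Markov calculations have suggested that only the second shows dissipation for free masses, and a frequency shift cubic in the cut-off for masses joined by a spring. We bound the exact dynamics of the long-wavelength model, to all orders in the coupling. Both separations follow a single renormalised unitary evolution, with an error rate linear in the cut-off. For free masses, the reported dissipator is this evolution seen through a time-independent channel, and the asymptotic rate of graviton emission is zero. For bound masses, the cubic shift is excluded, and the decoherence rate obeys a bound that does not contain the cut-off. The golden-rule emission rate is recovered for both separations with a controlled error.
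\end{abstract}

\maketitle

If gravity is quantised, its vacuum fluctuates, and even isolated masses form an open quantum system. The consequences can be studied at low energies, without a complete theory of quantum gravity. Doing so requires a high-frequency cut-off and a division of the degrees of freedom into matter and field. It is therefore important to know which predictions depend on these choices.

Two descriptions are in common use. One couples the metric perturbation to the stress of matter located by coordinates~\cite{AH,Blencowe}. The other uses the geodesic separation of two masses~\cite{Parikh,Kanno,Toros}. Malcolm \textit{et al.}~\cite{Malcolm} compared them in the Born--Markov approximation. For free masses, they found unitary dynamics for the coordinate separation $x$ and a dissipator for the geodesic separation $\xi$. For masses joined by a spring, they found renormalised frequency shifts that are logarithmic in the cut-off for $x$ and cubic for $\xi$.

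Later work has refined the second description. Equivalent Lagrangians can give different master equations~\cite{Gundhi}, and Angeli \textit{et al.}~\cite{Angeli} identified a division in which both $\xi$ and its velocity belong to the matter. Their Hamiltonian retains a self-energy cubic in the cut-off, and their master equation holds to first order in $G$. Buza and Toro\v{s}~\cite{Buza} remove the divergent shift with a counterterm, within the Born--Markov and secular approximations. Exact results are available when the trajectories of the masses are prescribed~\cite{Matsui}. For dynamical masses we know of no treatment with controlled errors. The rigorous bounds of Refs.~\cite{Nathan,Mozgunov} do not supply one, because they require bounded system operators coupled linearly to the bath.

In this article, we bound the exact evolution of the masses and the field, with no Born, Markov or rotating-wave approximation. Our main result is Eq.~\eqref{eq:main}. It shows that the masses follow a unitary evolution with a renormalised mass and frequency for times up to order $\hbar^2/(\tP^2\Omega E^2)$. Here $\tP$ is the Planck time, $\Omega$ is the cut-off and $E$ is the energy of the relative motion.

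We first apply this to free particles. We recover the dissipator of Ref.~\cite{Malcolm}, including its coefficient, from a unitary evolution, and prove that there is no damping at any order. We then turn to the harmonic oscillator. There we exclude the cubic shift, bound the decoherence rate independently of the cut-off, and establish the emission rate of Toro\v{s} \textit{et al.}~\cite{Toros} outside perturbation theory.

Several ideas are borrowed. The change from $x$ to $\xi$ is an analogue of the Power--Zienau transformation~\cite{Power}, and the dependence of subsystems on such transformations is well known in electrodynamics~\cite{Stokes}. Reversible loss of coherence through dressing was described by Unruh~\cite{Unruh}. Bounding a rate by the integrated bath correlation follows Refs.~\cite{Nathan,Mozgunov}. We extend that idea to a non-linear, unbounded coupling by using Stein's equation~\cite{Stein}.

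\section{Model}

As in Ref.~\cite{Malcolm}, two particles of reduced mass $\mu$ move along a fixed axis and are joined by a spring of frequency $\omega\geq0$. Let $h$ be the component of the transverse-traceless perturbation along this axis. Summing over directions and both polarisations gives (Appendix~\ref{app:H})
\begin{gather}
h=h_-+h_+,\quad h_-=h_+^\dagger=\int_0^\infty\!\dd\nu\,\sqrt{J(\nu)}\,a_\nu,\\
J(\nu)=\kappa\nu e^{-\nu/\Omega},\qquad \kappa=\frac{32}{15\pi}\tP^2,
\label{eq:J}
\end{gather}
where $\tP^2=G\hbar/c^5$. The field Hamiltonian is $\HF=\int\dd\nu\,\hbar\nu\,a_\nu^\dagger a_\nu$. We define
\begin{equation}
s=\int\dd\nu\,J=\kappa\Omega^2,\qquad
\tau=\int\dd\nu\,\frac{J}{\nu}=\kappa\Omega .
\end{equation}
In the vacuum $|0\rangle$, $h$ is Gaussian with variance $s$. An overbar denotes the average over this distribution. The sharp cut-off of Ref.~\cite{Malcolm} gives $s=\kappa\Omega^2/2$ and the same $\tau$.

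The metric along the axis is $g(h)=1+h+O(h^2)$, and we write $f=1/g$. The geodesic separation is $\xi=\sqrt g\,x$, and the spring stores the energy $\mu\omega^2\xi^2/2$. The Hamiltonian is
\begin{equation}
H=f(h)K+g(h)V+\HF,
\label{eq:H}
\end{equation}
where $K=p^2/2\mu$ and $V=\mu\omega^2x^2/2$. We set $H_0=K+V$. Our assumptions are the following.
\begin{enumerate}[label=(\roman*)]
\item The motion is non-relativistic, $h$ is uniform across the pair, and the field has no self-interaction. These are the assumptions behind Eq.~\eqref{eq:H}.
\item \label{ass:g} The function $g$ is smooth with bounded derivatives. For some $\delta<1$, both $u=g$ and $u=f$ satisfy $|u-1|\leq\delta$ and $|u'|\leq1+\delta$.
\item The initial state is $\Psi_0=\varphi\otimes|0\rangle$, with $E^2=\|H_0\varphi\|^2+\hbar^2\omega^2$ finite.
\end{enumerate}
Linearised gravity does not fix $g$ beyond first order, and our results hold for every choice allowed by \ref{ass:g}. Any choice, such as $1+h$ or $e^h$, satisfies \ref{ass:g} once it is flattened outside a small interval around $h=0$. This changes no order of perturbation theory. Some such step is needed, since $f=1-h$ makes the energy unbounded below. We write $\beta=(1+\delta)/(1-\delta)$, which can be taken close to one.

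Let $D=(xp+px)/2$, $\theta(h)=\frac12\ln g(h)$ and
\begin{equation}
U=e^{-i\theta(h)D/\hbar}.
\end{equation}
Then $\xi=U^\dagger xU$ and $p_\xi=U^\dagger pU$. In the representation where $\xi$ is the position operator, the Hamiltonian is exactly
\begin{equation}
UHU^\dagger=H_0+\HF+\frac D2\{\theta',\Pi\}+\frac{M}{\hbar}\theta'^2D^2,
\label{eq:Hxi}
\end{equation}
where $\Pi=i[\HF,h]/\hbar$ and $M=\int\dd\nu\,\nu J\propto\tP^2\Omega^3$.

The two Hamiltonians of Ref.~\cite{Malcolm} are Eqs.~\eqref{eq:H} and \eqref{eq:Hxi} truncated at order $\sqrt G$. Their interactions are $h(V-K)$ and $D\Pi/2$. Each truncation omits terms of order $G$, the order of the effects sought. The last term of Eq.~\eqref{eq:Hxi} is, at order $G$ and up to operator ordering, the self-energy retained in Ref.~\cite{Angeli}.

The exact state $\Psi(t)=e^{-iHt/\hbar}\Psi_0$ defines two reduced states,
\begin{equation}
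\sigma_x=\Tr_{\mathrm F}|\Psi\rangle\langle\Psi|,\qquad
\sigma_\xi=\Tr_{\mathrm F}\,U|\Psi\rangle\langle\Psi|U^\dagger .
\end{equation}
We compare them with the evolution generated by
\begin{equation}
\bar H=\bar fK+\bar gV .
\end{equation}
This is an isolated oscillator of mass $\mu/\bar f$ and frequency
\begin{equation}
\bar\omega=\omega\sqrt{\bar f\bar g}=\omega\left[1+\tfrac12s+O(s^2)\right].
\end{equation}
Let $\bar\varphi(t)=e^{-i\bar Ht/\hbar}\varphi$ and $\Phi(t)=\bar\varphi(t)\otimes|0\rangle$. In Appendix~\ref{app:main} we prove that, for all $G$, $\Omega$ and $t$,
\begin{equation}
\big|1-\langle\Phi(t)|\Psi(t)\rangle\big|\leq\frac{|t|}{T},\qquad
\frac1T=\frac{32\beta^4}{15}\frac{\tP^2\Omega E^2}{\hbar^2}.
\label{eq:main}
\end{equation}
For a sharp cut-off, the right-hand side is multiplied by $(4/\pi)[1+\ln(1+\Omega|t|)]$.

Let $\bar\sigma=|\bar\varphi\rangle\langle\bar\varphi|$, and let $d$ be the trace distance. For $t\geq0$ it follows that
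\begin{equation}
d(\sigma_x,\bar\sigma)\leq\sqrt{2t/T},\qquad
d(\sigma_\xi,\mathcal E[\bar\sigma])\leq\sqrt{2t/T},
\label{eq:states}
\end{equation}
where
\begin{equation}
\mathcal E[\sigma]=\int\frac{\dd y\,e^{-y^2/2s}}{\sqrt{2\pi s}}\,
e^{-i\theta(y)D/\hbar}\sigma\,e^{i\theta(y)D/\hbar}.
\label{eq:channel}
\end{equation}
For $t\ll T$, both separations therefore follow the same unitary motion. They differ by the fixed channel $\mathcal E$, a random rescaling of length by a relative amount of order $\tP\Omega$.

The calculation for $\xi$ in Ref.~\cite{Malcolm} starts from a product state in the $\xi$ representation, which is $U^\dagger\Psi_0$. This preparation adds at most
\begin{equation}
\epsilon_0=\beta\sqrt s\,\|D\varphi\|/2\hbar
\label{eq:prep}
\end{equation}
to each bound in Eq.~\eqref{eq:states}, at all times.

\section{Free Particle}

We first set $\omega=0$. The state $\bar\sigma(t)$ is then a free wave packet. To first order in $s$, its image $\sigma=\mathcal E[\bar\sigma(t)]$ obeys (Appendix~\ref{app:free})
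\begin{align}
\frac{\dd\sigma}{\dd t}={}&-\frac i\hbar\Big(1-\frac s2\Big)\Big[\frac{p_\xi^2}{2\mu},\sigma\Big]
+\frac{s}{4\mu\hbar^2}\big(p_\xi^2\sigma p_\xi\xi\nonumber\\
&+\xi p_\xi\sigma p_\xi^2-\sigma p_\xi^3\xi-\xi p_\xi^3\sigma\big).
\label{eq:freeME}
\end{align}
For a sharp cut-off, $s/2=8\tP^2\Omega^2/15\pi$. Equation~\eqref{eq:freeME} is then the master equation for $\xi$ of Ref.~\cite{Malcolm}, term by term.

We have obtained it from the state $\Phi(t)$, in which the field never leaves the vacuum. Its non-unitary term arises because a fixed random rescaling disturbs a wide packet more than a narrow one. The loss of purity depends only on the current state $\bar\sigma(t)$, and is undone if that state is restored. It is a false loss of coherence in the sense of Ref.~\cite{Unruh}.

Damping is absent beyond the time $T$ as well. Let $\Delta E(t)$ be the decrease of $\langle p_\xi^2/2\mu\rangle$, which equals the energy $\langle\HF\rangle$ gained by the field. Let $N(t)=\int\dd\nu\,\langle a_\nu^\dagger a_\nu\rangle$ be the mean number of gravitons. For either cut-off and all $t\geq0$,
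\begin{gather}
0\leq\Delta E(t)\leq4\beta^2\tau\langle K^2\rangle/\hbar,
\label{eq:freeE}\\
N(t)\leq\beta^2\kappa\langle K^2\rangle\sqrt{32\pi\Omega t}\,/\hbar^2 .
\label{eq:freeN}
\end{gather}
The energy transferred stays bounded, and $N(t)/t\to0$. The asymptotic rates of energy loss and of graviton emission thus vanish at every coupling strength.

\section{Harmonic Oscillator}

We now take $\omega>0$. Let $|n\rangle$ be the eigenstates of $\bar H$, with energies $e_n=\hbar\bar\omega(n+\frac12)$. For $\varphi=|n\rangle$, Eq.~\eqref{eq:main} confines the distribution of the exact energy (Appendix~\ref{app:ho}),
\begin{equation}
\mathrm{Prob}\big(|H-e_n|\geq\hbar w\big)\leq\frac{2}{wT}
\quad\text{for all }w>0 .
\label{eq:line}
\end{equation}
Each line therefore lies within order $\hbar/T$ of an equally spaced ladder, where $1/T\sim(n+1)^2\tP^2\Omega\omega^2$. The statement is the same for $x$ and $\xi$, since their Hamiltonians are unitarily equivalent.

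This excludes the anharmonic shift reported for $\xi$ in Ref.~\cite{Malcolm}, which has magnitude $\kappa\Omega^3/48$. That shift exceeds $1/T$ by a factor of order $(\Omega/\omega)^2$. For $\omega=10^6\,\mathrm{s}^{-1}$, $\Omega=c/(1\,\mathrm{nm})$ and $n=2$, the two rates are about $10^{-36}\,\mathrm{s}^{-1}$ and $10^{-56}\,\mathrm{s}^{-1}$. The choice of initial state cannot account for the difference, because $\epsilon_0$ does not grow with time.

Perturbation theory shows where the cubic term goes. It is cancelled by the last term of Eq.~\eqref{eq:Hxi}. To order $G$ and for $\Omega\gg\omega$, both Hamiltonians give the transition frequencies (Appendix~\ref{app:pt})
\begin{equation}
\omega_{n+1,n}=\bar\omega-(n+1)\tau\omega^2+\frac{2\Gamma}{\pi}\ln\frac{\Omega}{2\omega}+O(\Gamma),
\label{eq:freq}
\end{equation}
where
\begin{equation}
\Gamma=\pi\kappa\omega^3=\frac{32}{15}\tP^2\omega^3 .
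\end{equation}
The term quadratic in $\Omega$ is contained in $\bar\omega$, and the logarithm is the same for every transition. The leading anharmonicity is linear in $\Omega$ and is of the size that Eq.~\eqref{eq:line} allows. The scaling of $T$ with $G$, $\Omega$ and $E$ is thus attained already at order $G$.

Irreversible effects are slower than $1/T$. Suppose that $\varphi$ contains only levels with $e_n\leq\Lambda$, where $\Lambda\geq\hbar\omega$. Let $P(t)$ be the probability that the field is not in its vacuum. For either cut-off and all $t\geq0$,
\begin{equation}
P(t)\leq\frac{128\beta^4}{5}\frac{\tP^2\Lambda E^2}{\hbar^3}\,t
+256\beta^2\frac{\tau\Lambda}{\hbar}.
\label{eq:vac}
\end{equation}
Since $\Tr\sigma_x^2\geq1-2P$, this bounds the decoherence. The cut-off enters only through the constant term, which is at most of order $\tP\Lambda/\hbar$ for $\Omega\leq1/\tP$. If the field is instead defined by the $\xi$ representation, $\sqrt P$ increases by at most the constant $\beta^2\sqrt s\,E/\hbar\omega$.

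For low levels, the rate in Eq.~\eqref{eq:vac} is a numerical multiple of $\Gamma$, and emission at this order does occur. Take $\varphi=|n\rangle$ with $n\geq2$. Let $N_{\mathrm r}(t)$ be the mean number of gravitons in the band $0<\nu<4\bar\omega$ around the resonance. In either representation,
\begin{equation}
N_{\mathrm r}(t)=n(n-1)\,\Gamma t\,[1+O(\epsilon)]
\label{eq:rate}
\end{equation}
whenever
\begin{equation}
\epsilon=\sqrt s+\frac\omega\Omega+\frac1{\sqrt{\omega t}}+\sqrt{\frac tT}\leq1 .
\end{equation}
The implied constant depends only on $n$ and the function $g$. Equation~\eqref{eq:rate} is the two-phonon decay rate found perturbatively in Refs.~\cite{Toros,Malcolm,Buza}. It holds for $\omega\ll\Omega\ll1/\tP$ and $1/\omega\ll t\ll T$. No condition is needed on $\tP^2\Omega^3/\omega$, which measures the last term of Eq.~\eqref{eq:Hxi} against $H_0$ and may be large.

\section{Conclusion}

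The coordinate and geodesic separations of two masses in the gravitational vacuum follow the same renormalised unitary motion, up to a fixed channel and an error rate linear in the cut-off. The dissipator reported for free masses is produced by this channel. The cubic shift reported for bound masses is produced by truncating the Hamiltonian. Bound masses retain a small anharmonicity and emit gravitons at a cut-off-independent rate, and both effects are common to the two separations.

For any cut-off below the Planck frequency, $T$ is at least of order $\hbar^2/\tP E^2$. No effect beyond renormalisation and the channel $\mathcal E$ can become appreciable sooner. The bounds extend to motion in three dimensions (Appendix~\ref{app:3d}).

These are results about the Hamiltonian~\eqref{eq:H}. It describes the masses only while their separation is small compared with $c/\Omega$. It omits their Newtonian attraction, graviton self-interaction and any additional coupling to $\dot h^2$. We have bounded the decoherence at all times and found the emission rate for $t\ll T$, but we have not derived a Lindblad equation with controlled error over a full damping time.

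\onecolumngrid
\appendix

\section{Classical action and Hamiltonian}\label{app:H}

\subsection{The gravitational field}

The transverse-traceless Lagrangian is $L_{\mathrm F}=(c^2/64\pi G)\int\dd^3X\,(\dot h_{ij}\dot h_{ij}-c^2\nabla h_{ij}\cdot\nabla h_{ij})$. With polarisation tensors normalised by $\epsilon^\lambda_{ij}\epsilon^{\lambda'}_{ij}=2\delta_{\lambda\lambda'}$, canonical quantisation gives, at the centre of mass,
\begin{equation}
h_{ij}=\sum_\lambda\int\dd^3k\,\sqrt{\frac{G\hbar}{\pi^2c^2\nu}}\,\epsilon^\lambda_{ij}\,
\big(a_{\mathbf k\lambda}+a^\dagger_{\mathbf k\lambda}\big),\qquad\nu=c|\mathbf k| .
\end{equation}
For a unit vector $\mathbf n$ at an angle $\vartheta$ to $\mathbf k$, we have $\sum_\lambda(\epsilon^\lambda_{ij}n_in_j)^2=\sin^4\vartheta$. Its integral over directions is $32\pi/15$. The spectral density of $h=h_{ij}n_in_j$ is therefore $(G\hbar/\pi^2c^2\nu)(\nu^2/c^3)(32\pi/15)=\kappa\nu$, which becomes Eq.~\eqref{eq:J} after the cut-off. At each frequency, $h$ contains one combination $a_\nu$ of the modes, with $[a_\nu,a^\dagger_{\nu'}]=\delta(\nu-\nu')$. The other combinations decouple. For a smooth function $u$,
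\begin{equation}
[a_\nu,u(h)]=\sqrt{J(\nu)}\,u'(h),\qquad[h_-,u(h)]=s\,u'(h).
\label{eq:ccr}
\end{equation}

\subsection{Coordinate and geodesic separations}

The non-relativistic Lagrangian of the relative motion is
\begin{equation}
L=\frac\mu2g(h)\big(\dot x^2-\omega^2x^2\big)
=\frac\mu2\big(\dot\xi-\dot\theta\xi\big)^2-\frac\mu2\omega^2\xi^2 .
\label{eq:L}
\end{equation}
The first form contains no $\dot h$, so the Legendre transform of $L+L_{\mathrm F}$ is Eq.~\eqref{eq:H}, with no ordering ambiguity. From $[D,x]=-i\hbar x$, $[D,p]=i\hbar p$ and Eq.~\eqref{eq:ccr},
\begin{equation}
UxU^\dagger=e^{-\theta}x,\qquad UpU^\dagger=e^{\theta}p,\qquad
Ua_\nu U^\dagger=a_\nu+\frac i\hbar\sqrt J\,\theta'D .
\label{eq:Ua}
\end{equation}
The first two relations give $U(fK+gV)U^\dagger=H_0$. Inserting the third into $\HF$, and using $\Pi=i\int\dd\nu\,\nu\sqrt J(a_\nu^\dagger-a_\nu)$, gives the remaining terms of Eq.~\eqref{eq:Hxi}.

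To first order in $h$, the second form of Eq.~\eqref{eq:L} is the Lagrangian of Ref.~\cite{Malcolm}. If that truncated Lagrangian is treated as exact, its Hamiltonian acquires an extra term $\mu\Pi^2\xi^2/8$, as in Ref.~\cite{Angeli}. This is a different model at second order in $h$, and our bounds do not cover it. The extra term is absent from both Hamiltonians whose dynamics Ref.~\cite{Malcolm} compares.

\section{Bounding the exact evolution}\label{app:main}

We set $\hbar=1$ from here on, and write $\tilde H=\bar H+\HF$ and $W=H-\tilde H$. Then $\Phi(t)=e^{-i\tilde Ht}\Psi_0$.

\subsection{Energy estimates}

Define $\|\psi\|_*^2=\|H_0\psi\|^2+\omega^2\|\psi\|^2$. Since $p^2x^2+x^2p^2=2px^2p-2$, we have $KV+VK\geq-\omega^2/2$. Hence $(K-V)^2=H_0^2-2(KV+VK)\leq H_0^2+\omega^2$. For real functions $\alpha_1(h)$ and $\alpha_2(h)$ bounded in modulus by $m$, write
\begin{equation}
\alpha_1K+\alpha_2V=\tfrac12(\alpha_1+\alpha_2)H_0+\tfrac12(\alpha_1-\alpha_2)(K-V).
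\end{equation}
At each value of $h$, the moduli of the two coefficients on the right sum to $\max(|\alpha_1|,|\alpha_2|)$. Therefore
\begin{equation}
\|(\alpha_1K+\alpha_2V)\psi\|\leq m\|\psi\|_* .
\label{eq:rel}
\end{equation}

The operators $H_0$ and $\HF$ are non-negative and commute, so $\|H_0\psi\|\leq\|(H_0+\HF)\psi\|$. By Eq.~\eqref{eq:rel}, $H-H_0-\HF=(f-1)K+(g-1)V$ has relative bound $\delta<1$ with respect to $H_0+\HF$. A symmetric perturbation with relative bound below one preserves self-adjointness and the domain~\cite{RS}. Thus $H$ is self-adjoint on the domain $\mathcal D$ of $H_0+\HF$, and $H\geq\HF\geq0$.

The same estimates give $\|H_0\psi\|\leq\|H\psi\|+\delta\|\psi\|_*$. The triangle inequality in $\mathbb R^2$ then yields
\begin{equation}
(1-\delta)\|\psi\|_*\leq\big(\|H\psi\|^2+\omega^2\|\psi\|^2\big)^{1/2}.
\label{eq:star}
\end{equation}
Call $X=\alpha_1K+\alpha_2V$ \emph{admissible} if $|\alpha_1|,|\alpha_2|\leq1+\delta$. For such an operator,
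\begin{equation}
\|X\psi\|\leq\beta\big(\|H\psi\|^2+\omega^2\|\psi\|^2\big)^{1/2}.
\label{eq:adm}
\end{equation}
All of this holds with $\tilde H$ in place of $H$, since $|\bar f-1|,|\bar g-1|\leq\delta$. As $\HF\Psi_0=0$, Eq.~\eqref{eq:rel} bounds both $\|H\Psi_0\|$ and $\|\tilde H\Psi_0\|$ by $(1+\delta)E$. These norms are conserved by the respective evolutions, and $\omega\leq E$. Hence, for all $t$,
\begin{equation}
\|\Psi(t)\|_*\leq\sqrt2\,\beta E,\qquad
\|X\Psi(t)\|\leq\sqrt2\,\beta^2E,\qquad\|X\Phi(t)\|\leq\sqrt2\,\beta^2E .
\label{eq:apriori}
\end{equation}
None of these estimates involves the cut-off.

\subsection{Ordering the interaction}

Let $Z$ be a centred Gaussian variable of variance $s$. For $u=f$ or $g$, define
\begin{equation}
u^\sharp(y)=\int_0^1\dd r\,\mathbb E\,u'\big(ry+\sqrt{1-r^2}\,Z\big),\qquad|u^\sharp|\leq1+\delta .
\label{eq:sharp}
\end{equation}
Gaussian integration by parts gives $\partial_r\mathbb E\,u(ry+\sqrt{1-r^2}Z)=y\,\mathbb E\,u'-rs\,\mathbb E\,u''$. Integrating over $r$ gives Stein's equation~\cite{Stein},
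\begin{equation}
u(y)-\bar u=y\,u^\sharp(y)-s\,(u^\sharp)'(y).
\end{equation}
By Eq.~\eqref{eq:ccr}, this says that $u(h)-\bar u=h_+u^\sharp(h)+u^\sharp(h)h_-$. With the admissible operator $F=f^\sharp K+g^\sharp V$, we obtain
\begin{equation}
\langle\psi|W\psi'\rangle=\langle h_-\psi|F\psi'\rangle+\langle F\psi|h_-\psi'\rangle .
\label{eq:W}
\end{equation}
In each term an annihilation operator acts directly on one of the states, although $W$ contains all powers of $h$. The Cauchy--Schwarz inequality gives
\begin{equation}
\|h_-\psi\|^2\leq\int\dd\nu\,\frac J\nu\int\dd\nu\,\nu\|a_\nu\psi\|^2=\tau\langle\psi|\HF\psi\rangle .
\label{eq:hminus}
\end{equation}
Equations~\eqref{eq:rel} and \eqref{eq:hminus} extend Eq.~\eqref{eq:W} by continuity from states with finitely many gravitons to all of $\mathcal D$.

\subsection{The field produced by the masses}

Equation~\eqref{eq:ccr} gives $[a_\nu,H]=\nu a_\nu+\sqrt J\,S$, where $S=f'K+g'V$ is admissible. After smearing in $\nu$ with a function of compact support in $(0,\infty)$, this identity holds between vectors of $\mathcal D$, by the same continuity argument. We integrate the Heisenberg equation and use $a_\nu\Psi_0=0$ to find
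\begin{equation}
e^{iHt}a_\nu\Psi(t)=-i\sqrt{J(\nu)}\int_0^t\dd t'\,e^{-i\nu(t-t')}Y(t'),\qquad
Y(t')=e^{iHt'}S\Psi(t').
\label{eq:pull}
\end{equation}
This is exact, and has two consequences. First, with $C(t)=\int\dd\nu\,Je^{-i\nu t}$,
\begin{equation}
\|h_-\Psi(t)\|\leq\sqrt2\,\beta^2E\int_0^{|t|}\dd t'\,|C(t')| .
\label{eq:hPsi}
\end{equation}
Second, Plancherel's theorem bounds the number of gravitons below any frequency $\nu_0$,
\begin{equation}
N_{<\nu_0}(t)=\int_0^{\nu_0}\dd\nu\,J(\nu)\Big\|\int_0^t\dd t'\,e^{i\nu t'}Y(t')\Big\|^2
\leq2\pi\kappa\nu_0\int_0^t\dd t'\,\|Y(t')\|^2 .
\label{eq:soft}
\end{equation}

For the exponential cut-off, $C(t)=\kappa\Omega^2/(1+i\Omega t)^2$, so $\int_0^\infty|C|\,\dd t=\pi\tau/2$. For the sharp cut-off, $|C|\leq\kappa\Omega^2/2$, and one integration by parts gives $|C|\leq2\kappa\Omega/|t|$. In that case $\int_0^{|t|}|C|\,\dd t'\leq2\tau[1+\ln(1+\Omega|t|)]$.

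\subsection{The overlap and the reduced states}

Since $h_-\Phi(t)=0$, Eq.~\eqref{eq:W} gives
\begin{equation}
\frac{\dd}{\dd t}\langle\Phi|\Psi\rangle=-i\langle\Phi|W\Psi\rangle=-i\langle F\Phi|h_-\Psi\rangle .
\end{equation}
By Eqs.~\eqref{eq:apriori} and \eqref{eq:hPsi}, its modulus is at most $2\beta^4E^2\int_0^{|t|}|C|\,\dd t'$. For the exponential cut-off this is at most $\pi\beta^4\tau E^2=1/T$. Integration in time proves Eq.~\eqref{eq:main}, and likewise its version for the sharp cut-off.

It follows that $\|\Psi-\Phi\|^2=2\operatorname{Re}(1-\langle\Phi|\Psi\rangle)\leq2|t|/T$. The trace distance between two pure states is at most the norm of their difference. It is unchanged by $U$ and does not increase under a partial trace. Since $U$ depends on the field only through $h$, we have $\Tr_{\mathrm F}U|\Phi\rangle\langle\Phi|U^\dagger=\mathcal E[\bar\sigma]$. This proves Eq.~\eqref{eq:states}.

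Finally, $|\theta'|\leq\beta/2$ and $\theta(0)=0$. Using $|e^{iz}-1|\leq|z|$, we find for any matter vector $\chi$ that
\begin{equation}
\|(U^{\pm1}-1)\,\chi\otimes|0\rangle\|\leq\tfrac12\beta\sqrt s\,\|D\chi\| .
\label{eq:Uone}
\end{equation}
Unitary evolution preserves the distance between $\Psi_0$ and $U^\dagger\Psi_0$, which proves the statement at Eq.~\eqref{eq:prep}.

\section{Deriving the results for the free particle}\label{app:free}

\subsection{Energy loss and emission}

For $\omega=0$, $K$ commutes with $H$. Hence $\|F\Psi(t)\|$ and $\|S\Psi(t)\|$ are at most $\beta\langle K^2\rangle^{1/2}$. Both $\langle H\rangle$ and $\langle\bar H\rangle$ are conserved, and they are equal at $t=0$. Equations~\eqref{eq:W} and \eqref{eq:hminus} then give
\begin{equation}
\langle\HF\rangle=-\langle W\rangle\leq2\beta\langle K^2\rangle^{1/2}\big(\tau\langle\HF\rangle\big)^{1/2}.
\end{equation}
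Thus $\langle\HF\rangle\leq4\beta^2\tau\langle K^2\rangle$. As $H=p_\xi^2/2\mu+\HF$, this is Eq.~\eqref{eq:freeE}. The number of gravitons above $\nu_0$ is at most $\langle\HF\rangle/\nu_0$. Adding Eq.~\eqref{eq:soft},
\begin{equation}
N(t)\leq\beta^2\kappa\langle K^2\rangle\big(2\pi\nu_0t+4\Omega/\nu_0\big).
\end{equation}
The choice $\nu_0=\sqrt{2\Omega/\pi t}$ gives Eq.~\eqref{eq:freeN}.

\subsection{The master equation for the geodesic separation}

Let $\sigma_y=e^{-i\theta(y)D}\bar\sigma e^{i\theta(y)D}$, so that $\sigma=\mathcal E[\bar\sigma]=\mathbb E\,\sigma_Z$. By Eq.~\eqref{eq:Ua}, $\dot\sigma_y=-i\bar fg(y)[K,\sigma_y]$. To first order in $s$, we have $\bar f\bar g=1+s$, and the covariance of $g(Z)$ and $\sigma_Z$ is $s\,\partial_y\sigma_y|_{y=0}=-(is/2)[D,\sigma]$. Using $[D,K]=2iK$,
\begin{equation}
\dot\sigma=-i(1+s)[K,\sigma]-\frac s2[K,[D,\sigma]]=-i[K,\sigma]-\frac s2[D,[K,\sigma]].
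\end{equation}
Since $xp=D+i/2$ and $px=D-i/2$,
\begin{equation}
-[D,[p^2,\sigma]]=p^2\sigma px+xp\sigma p^2-\sigma p^3x-xp^3\sigma+i[p^2,\sigma].
\end{equation}
In this representation $x$ and $p$ stand for $\xi$ and $p_\xi$. Combining the last two equations gives Eq.~\eqref{eq:freeME}.

\section{Deriving the results for the harmonic oscillator}\label{app:ho}

\subsection{Position of the lines}

For $\varphi=|n\rangle$, Eq.~\eqref{eq:main} implies $\langle1-\cos[(H-e_n)t]\rangle\leq t/T$. Averaging over $0\leq t\leq2/w$ gives
\begin{equation}
\Big\langle1-\frac{\sin z}{z}\Big\rangle\leq\frac1{wT},\qquad z=\frac{2(H-e_n)}{w}.
\end{equation}
The function in brackets is non-negative, and is at least $1/2$ for $|z|\geq2$. This proves Eq.~\eqref{eq:line}.

\subsection{Decoherence}

We treat gravitons below and above the frequency $3\Lambda$ separately. By Eqs.~\eqref{eq:apriori} and \eqref{eq:soft}, the probability of finding one below $3\Lambda$ is at most $N_{<3\Lambda}\leq12\pi\beta^4\kappa\Lambda E^2t$. This is the first term of Eq.~\eqref{eq:vac}.

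For the others we use conservation of energy. Define $A=\Lambda(H+\Lambda)^{-1}$ and $B=\Lambda(\tilde H+\Lambda)^{-1}$, which have spectra in $[0,1]$. Equation~\eqref{eq:hminus} with $\HF\leq H$, and Eq.~\eqref{eq:adm} with $\Lambda\geq\omega$, give
\begin{equation}
\|h_-(H+\Lambda)^{-1}\|^2\leq\tau\sup_{y\geq0}\frac{y}{(y+\Lambda)^2}=\frac{\tau}{4\Lambda},\qquad
\|F(H+\Lambda)^{-1}\|\leq\beta .
\end{equation}
The same holds for $\tilde H$. Inserting Eq.~\eqref{eq:W} into $B-A=\Lambda(H+\Lambda)^{-1}W(\tilde H+\Lambda)^{-1}$ yields
\begin{equation}
\|A-B\|\leq\eta=\beta\sqrt{\tau\Lambda}.
\end{equation}

We now use an argument of Davis and Kahan~\cite{DK}. Let $Q_A$ and $Q_B$ be the spectral projectors onto $A\geq a$ and $B\leq b$, where $a>b>0$. We have $Q_BQ_AA-BQ_BQ_A=Q_B(A-B)Q_A$. The first term has norm at least $a\|Q_BQ_A\|$, and the second has norm at most $b\|Q_BQ_A\|$. Therefore
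\begin{equation}
\|Q_BQ_A\|\leq\frac{\eta}{a-b},
\label{eq:DK}
\end{equation}
and similarly with $A$ and $B$ exchanged.

Take $a=3/8$ and $b=1/4$, so that $Q_B$ projects onto $\tilde H\geq3\Lambda$. The initial state lies in the subspace $B\geq1/2$, so the exchanged form of Eq.~\eqref{eq:DK} gives $\|(1-Q_A)\Psi_0\|\leq8\eta$. As $Q_A$ commutes with $H$,
\begin{equation}
\|Q_B\Psi(t)\|\leq\|Q_BQ_A\|+\|(1-Q_A)\Psi_0\|\leq16\eta .
\end{equation}
Every state with a graviton above $3\Lambda$ lies in the range of $Q_B$. The probability of finding such a graviton is thus at most $256\eta^2$, which completes the proof of Eq.~\eqref{eq:vac}.

Write $\Psi=\chi\otimes|0\rangle+\Psi_\perp$, where $\Psi_\perp$ has no vacuum component and $\|\Psi_\perp\|^2=P$. Then $\sigma_x\geq|\chi\rangle\langle\chi|$, so $\Tr\sigma_x^2\geq(1-P)^2\geq1-2P$. By Eq.~\eqref{eq:Uone}, the non-vacuum component of $U\Psi$ has norm at most $\sqrt P+\frac12\beta\sqrt s\|D\chi\|$. A phase-space rotation generated by $H_0$ maps $K-V$ to $\omega D$, and $D$ commutes with the vacuum projector. Hence
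\begin{equation}
\|D\chi\|\leq\|D\Psi(t)\|\leq\|\Psi(t)\|_*/\omega\leq\sqrt2\,\beta E/\omega .
\label{eq:D}
\end{equation}
This proves the statement about the $\xi$ representation after Eq.~\eqref{eq:vac}.

\subsection{Emission rate}

In this subsection, implied constants depend only on $n$ and $g$, and $0\leq t'\leq t$. By Eq.~\eqref{eq:star} for $\tilde H$, the states $|n\rangle$ and $|n\pm2\rangle$ have $\omega\leq E=O(\omega)$, so their times $T$ are comparable. Let $b$ be the lowering operator of $\bar H$, and put
\begin{equation}
S_0=\bar gV-\bar fK=\tfrac12\bar\omega(b^2+b^{\dagger2}),\qquad c_+=(n+1)(n+2),\qquad c_-=n(n-1).
\end{equation}
We have $g(0)=f(0)=g'(0)=-f'(0)=1$, and the derivatives are bounded. The functions $f-\bar f$, $g-\bar g$, $f'+\bar f$ and $g'-\bar g$ therefore have root-mean-square values $O(\sqrt s)$ in the vacuum. It follows that $\|W\Psi_0\|$ and $\|(S-S_0)\Psi_0\|$ are $O(\epsilon\omega)$, and that $\bar\omega=\omega[1+O(\epsilon)]$.

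Let $R=\Psi(t')-e^{-ie_nt'}\Psi_0$. Equation~\eqref{eq:main} gives $\|R\|=O(\epsilon)$. Since $H\Psi_0=(e_n+W)\Psi_0$,
\begin{equation}
HR=e_nR+\big(e^{-iHt'}-e^{-ie_nt'}\big)W\Psi_0 .
\end{equation}
Thus $\|HR\|=O(\epsilon\omega)$, and Eq.~\eqref{eq:adm} gives $\|SR\|=O(\epsilon\omega)$. Hence $Y(t')=e^{i(H-e_n)t'}S_0\Psi_0+O(\epsilon\omega)$ in norm. Applying Eq.~\eqref{eq:main} to $|n\pm2\rangle$ at time $-t'$, we obtain $Y=Y_0+O(\epsilon\omega)$, where
\begin{equation}
Y_0(t')=\frac{\bar\omega}{2}\sum_\pm\sqrt{c_\pm}\,e^{\pm2i\bar\omega t'}|n\pm2\rangle\otimes|0\rangle .
\end{equation}

By Eq.~\eqref{eq:soft} with $\nu_0=4\bar\omega$, $\sqrt{N_{\mathrm r}}$ is a seminorm of the function $Y$, and replacing $Y$ by $Y_0$ changes it by $O(\epsilon\sqrt{\Gamma t})$. The value of $N_{\mathrm r}$ for $Y_0$ is
\begin{equation}
\bar\omega^2\sum_\pm c_\pm\int_0^{4\bar\omega}\dd\nu\,J(\nu)\frac{\sin^2[(\nu\pm2\bar\omega)t/2]}{(\nu\pm2\bar\omega)^2}
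=\pi\kappa\bar\omega^3c_-t\,\big[1+O(\omega/\Omega)\big]+O(\kappa\omega^2).
\end{equation}
Here we used $J=\kappa\nu[1+O(\omega/\Omega)]$, the symmetry of the band about $2\bar\omega$, and $\int_{-\infty}^{\infty}\dd y\,\sin^2(yt/2)/y^2=\pi t/2$. Since $\kappa\omega^2=\Gamma t/(\pi\omega t)$, this proves Eq.~\eqref{eq:rate} in the $x$ representation.

In the $\xi$ representation, $a_\nu$ is replaced by $U^\dagger a_\nu U=a_\nu-i\sqrt J\theta'D$. By Eq.~\eqref{eq:D}, this changes $\sqrt{N_{\mathrm r}}$ by at most
\begin{equation}
\frac\beta2\Big(\int_0^{4\bar\omega}\dd\nu\,J\Big)^{1/2}\|D\Psi(t)\|=O(\sqrt\kappa\,\omega)=O(\epsilon\sqrt{\Gamma t}),
\end{equation}
so Eq.~\eqref{eq:rate} holds there too.

\section{Time-independent perturbation theory}\label{app:pt}

This appendix works to order $G$ and is not used in the proofs above. Integrals are principal values, and $c_\pm$ are as in Appendix~\ref{app:ho}, so that $c_+-c_-=4n+2$ and $c_++c_-=2(n^2+n+1)$.

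In Eq.~\eqref{eq:H}, the term $h(V-K)$ enters at second order. The terms in $h^2$ enter at first order, and $f''(0)+g''(0)=2$ for every choice of $g$. The shift of level $n$ is
\begin{equation}
\Delta_n^{x}=\frac{s\omega}{2}\Big(n+\frac12\Big)-\frac{\omega^2}{4}\sum_\pm c_\pm\int\dd\nu\,\frac{J}{\nu\pm2\omega}.
\label{eq:dx}
\end{equation}
In Eq.~\eqref{eq:Hxi}, the term $D\Pi/2$ enters at second order and $MD^2/4$ enters at first order. The term proportional to $D\{h,\Pi\}$ has no diagonal element. With $|\langle n\pm2|D|n\rangle|^2=c_\pm/4$,
\begin{equation}
\Delta_n^{\xi}=\frac1{16}\sum_\pm c_\pm\int\dd\nu\,J\Big(\nu-\frac{\nu^2}{\nu\pm2\omega}\Big).
\end{equation}
The second term in the bracket, taken alone, is the shift computed in Ref.~\cite{Malcolm}. The first is the self-energy. Their sum is
\begin{equation}
\nu-\frac{\nu^2}{\nu\pm2\omega}=\pm2\omega-\frac{4\omega^2}{\nu\pm2\omega}.
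\end{equation}
Hence $\Delta_n^\xi=\Delta_n^x$ mode by mode, for any cut-off. For $\Omega\gg\omega$,
\begin{equation}
\int\dd\nu\,\frac{J}{\nu\pm2\omega}=\tau\mp2\kappa\omega\Big[\ln\frac{\Omega}{2\omega}+O(1)\Big].
\end{equation}
Inserting this into Eq.~\eqref{eq:dx} and subtracting adjacent levels gives Eq.~\eqref{eq:freq}.

\section{Validity in three dimensions}\label{app:3d}

For unconstrained relative motion, $g$ and $f=g^{-1}$ are symmetric matrices, and
\begin{equation}
H=\frac{1}{2\mu}\,\mathbf p\cdot f\,\mathbf p+\frac{\mu\omega^2}{2}\,\mathbf x\cdot g\,\mathbf x+\HF .
\end{equation}
By isotropy, $h_{ij}$ has five independent components $h^a$, which can be normalised to have the spectral density $J$. We impose assumption~\ref{ass:g} in the matrix norm, on $g$, $f$ and each of their partial derivatives, with $\delta<1/\sqrt3$. The transformation to $\boldsymbol\xi=g^{1/2}\mathbf x$ is $(U\psi)(\boldsymbol\xi)=(\det g)^{-1/4}\psi(g^{-1/2}\boldsymbol\xi)$, and $\mathcal E$ is the vacuum average of conjugation by $U$.

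Two steps of Appendix~\ref{app:main} change. First, $KV+VK\geq-3\omega^2/2$. For symmetric matrices $\alpha_1$ and $\alpha_2$ of norm at most $m$, the left-hand side of Eq.~\eqref{eq:rel} is then at most $m(\|K\psi\|+\|V\psi\|)\leq\sqrt3\,m\|\psi\|_*$. The energy estimates follow with $\beta=\sqrt3(1+\delta)/(1-\sqrt3\delta)$.

Second, Eq.~\eqref{eq:sharp} is applied to each partial derivative, with $Z$ a five-component Gaussian. This gives $W=\sum_a(h^a_+F_a+F_ah^a_-)$ with each $F_a$ admissible, and Eq.~\eqref{eq:pull} holds for each component. Summing over the five components gives Eqs.~\eqref{eq:main}, \eqref{eq:states}, \eqref{eq:freeE}, \eqref{eq:freeN}, \eqref{eq:line} and \eqref{eq:vac}, with larger numerical constants and with $e_n$ the eigenvalues of $\bar H$.

\end{document}
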